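\documentclass{article}
\title{Unitary representations of free topological groups over uniform spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\spaces}{\mathbf{Top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{folding}[theorem]{Folding}
\newtheorem{stage}[theorem]{Stages}

\begin{document}
\maketitle

\begin{abstract}
The free abelian topological group and the free locally convex space of a Tychonoff space are known to embed in a unitary group. Megrelishvili asked which uniform spaces have this property, and whether a uniform embedding into a product of Hilbert spaces is enough. Using random versions of open subgroups and semicoverings, we show that his condition is necessary and sufficient for the free abelian group and, when the space is separable, for the non-abelian free topological group. It is not sufficient for the free locally convex space, nor for the non-abelian group of a non-separable space.
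\end{abstract}

\section{Introduction}

A topological group is \textit{unitarily representable} if it is isomorphic to a subgroup of the unitary group of a Hilbert space, with the strong operator topology. By a theorem of Uspenskij \cite{Usp}, the free abelian topological group $A(X)$ and the free locally convex space $L(X)$ of a Tychonoff space $X$ are unitarily representable. Both objects are also defined for uniform spaces, and there the theorem meets an obstruction: $X$ must be \textit{Hilbertian}, that is, a uniform subspace of a product of Hilbert spaces. The paper \cite{Usp} ends with a question of Megrelishvili, who asks for which uniform spaces $A(X)$ and $L(X)$ are unitarily representable, and whether being Hilbertian suffices. Our first result answers both parts of this question for $A(X)$.

\begin{theorem}\label{abelian}
The free abelian topological group $A(X)$ of a uniform space $X$ is unitarily representable if and only if $X$ is Hilbertian. In this case $A(X)$ embeds in a product of $L^1$-spaces.
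\end{theorem}

For separable spaces the same criterion governs the non-abelian free topological group $F(X)$.

\begin{theorem}\label{nonabelian}
The free topological group $F(X)$ of a separable uniform space $X$ is unitarily representable if and only if $X$ is Hilbertian.
\end{theorem}

For $L(X)$ Megrelishvili's condition does not suffice, and separability cannot be removed from Theorem \ref{nonabelian}.

\begin{theorem}\label{negative}
\begin{enumerate}
\item If $X$ is the unit sphere of $\ell_2$, then $L(X)$ is not unitarily representable.
\item There is a Hilbertian uniform space $X$ such that $F(X)$ is not unitarily representable.
\end{enumerate}
\end{theorem}

The sufficiency question is thus decided for all three free objects. We do not obtain a criterion for $L(X)$, or for $F(X)$ when $X$ is not separable.

Earlier results concern topological spaces, which correspond to fine uniformities. After the work of Gao and Pestov \cite{GP} on quotients of abelian unitary groups, Galindo \cite{Gal} proved that $A(X)$ and $L(X)$ are unitarily representable for $k_\omega$-spaces, and Uspenskij removed this hypothesis. The non-abelian problem was posed for topological spaces in \cite{Pes}. Uspenskij lifts maps through a quotient $\ell_1(I)\to B$ of Banach spaces by means of a continuous section, and such a section need not be uniformly continuous. Another known route into $L^1$ is to record a formal sum of points in random partitions of smaller and smaller mesh \cite{Cha,IT}. In infinite-dimensional normed spaces, the uniformly continuous partitions of unity behind this method do not exist \cite{Zah}. The partitions we use have large pieces. Lemma \ref{adaptive} shows that they nevertheless behave like partitions of small mesh when a word is reduced one scale at a time.

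Our approach is taken from Brazas's proof \cite{BrOpen} that open subgroups of free Graev topological groups are free. There an open subgroup is replaced by a semicovering \cite{BrSemi} of a $\spaces$-graph. This amounts to a discrete set of vertices together with, at each vertex, a decomposition of the edge space into open sets. The algebra is then done on graphs, and continuity comes from universal properties, with no description of the free topology. A connected space has no non-trivial open decomposition. We therefore use random decompositions, which are open only in probability, and obtain positive definite functions by averaging.

Section \ref{sectionfree} collects the facts we need about free groups and unitary representations. Section \ref{sectionlabel} introduces random labellings and proves Theorem \ref{abelian}. In Section \ref{sectionsemi} we arrange random semicoverings into a tower of forests, fold the tower, and deduce Theorem \ref{nonabelian}. Section \ref{sectioncubes} proves Theorem \ref{negative} by adapting a Fourier-analytic argument of Khot and Naor \cite{KN}.

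\section{Free topological groups of uniform spaces}\label{sectionfree}

All uniform spaces are non-empty and Hausdorff. A function $X\times X\to[0,\infty)$ is \textit{small near the diagonal} if, for each $\eps>0$, it is less than $\eps$ on some entourage.

\begin{definition}
The \textit{free topological group} $F(X)$ of a uniform space $X$ is the free group on $X$, with the finest group topology making the inclusion of $X$ uniformly continuous for the two-sided uniformity. The \textit{free abelian topological group} $A(X)$ is defined in the same way from the free abelian group on $X$. The \textit{free locally convex space} $L(X)$ is the vector space with basis $X$, with the finest locally convex topology making the inclusion uniformly continuous.
\end{definition}

These objects are Hausdorff; see \cite{Nak,Num} for the groups. A uniformly continuous map from $X$ to a topological group, with its two-sided uniformity, extends to a continuous homomorphism on $F(X)$. The analogous statements hold for $A(X)$ and $L(X)$. We write $|w|$ for the word length of an element of a free or free abelian group.

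A \textit{seminorm} on a group is a function $\nu\geq0$ with $\nu(e)=0$, $\nu(w^{-1})=\nu(w)$ and $\nu(vw)\leq\nu(v)+\nu(w)$. Every neighborhood of the identity in a topological group contains $\{\nu\leq1\}$ for some continuous seminorm $\nu$ \cite[\S3.3]{AT}. The universal property reduces the continuity of a seminorm to a condition on generators.

\begin{lemma}\label{continuity}
A seminorm $\nu$ on $F(X)$ is continuous if and only if, for all $v\in F(X)$ and $\sigma=\pm1$, the function $(x,y)\mapsto\nu(vx^{\sigma}y^{-\sigma}v^{-1})$ is small near the diagonal.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the finite intersections of the sets $\{w:\nu(vwv^{-1})<\eps\}$ form a base at the identity for a group topology in which $\nu$ is continuous. The condition says that the inclusion of $X$ is uniformly continuous for this topology, which is therefore coarser than that of $F(X)$.
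\end{proof}

Unitary representations are always strongly continuous. The next criterion is standard and is proved by taking direct sums; compare \cite[\S3]{Usp}.

\begin{lemma}\label{criterion}
A Hausdorff group $G$ is unitarily representable if and only if for each neighborhood $V$ of the identity there are a unitary representation $\pi$, a unit vector $\xi$ and $\alpha>0$ such that $\|\pi(w)\xi-\xi\|<\alpha$ implies $w\in V$.
\end{lemma}

By the GNS construction, a continuous real positive definite function $\varphi$ with $\varphi(e)=1$ provides $\pi$ and $\xi$ with $\|\pi(w)\xi-\xi\|^2=2-2\varphi(w)$.

Note that $X$ is Hilbertian exactly when, for each entourage $E$, there is a uniformly continuous map $f$ from $X$ to a real Hilbert space such that $\|f(x)-f(y)\|<1$ implies $(x,y)\in E$.

\begin{lemma}\label{necessary}
If $A(X)$ or $F(X)$ is unitarily representable, then $X$ is Hilbertian.
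\end{lemma}
\begin{proof}
Let $\rho$ be a bounded uniformly continuous pseudometric on $X$. The map $x\mapsto\rho(x,\cdot)\in\ell_\infty(X)$ extends to a continuous homomorphism on the group in question. Hence there is a neighborhood $V$ of the identity such that $y^{-1}x\in V$ implies $\rho(x,y)<1$. Take $\pi,\xi,\alpha$ from Lemma \ref{criterion}. The map $f(x)=\alpha^{-1}\pi(x)\xi$ is uniformly continuous, and $\|f(x)-f(y)\|<1$ implies $\rho(x,y)<1$.
\end{proof}

\section{Random labellings and a proof of Theorem \ref{abelian}}\label{sectionlabel}

\subsection{Random labellings}

A uniformly continuous map from $X$ to a discrete set $I$ induces a homomorphism $A(X)\to A(I)$ with open kernel. We use the following random substitute for such maps.

\begin{definition}
A \textit{random labelling} of $X$ is a family $\ell=(\ell(x))_{x\in X}$ of random variables on one probability space, with values in one countable set. It is \textit{uniform} if $\bbp(\ell(x)\neq\ell(y))$ is small near the diagonal.
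\end{definition}

The next construction is the locality-sensitive hash function of \cite{DIIM}.

\begin{lemma}\label{hash}
Let $X$ be Hilbertian, $E$ an entourage and $\eta>0$. There is a uniform random labelling $\ell$ such that $\bbp(\ell(x)=\ell(y))\leq\eta$ whenever $(x,y)\notin E$.
\end{lemma}
\begin{proof}
Take a uniformly continuous map $f$ into a real Hilbert space with $\|f(x)-f(y)\|\geq1$ off $E$. Let $(g_x)_{x\in X}$ be a centered Gaussian process with covariance $\langle f(x),f(y)\rangle$. Let $t$ be uniform on $[0,1]$ and independent of this process, and put $\ell(x)=\lfloor Rg_x+t\rfloor$. If $g$ is a standard normal variable, then
\[\bbp(\ell(x)=\ell(y))=\bbe\max\{0,\,1-R\|f(x)-f(y)\|\,|g|\}.\]
This tends to $1$ as $\|f(x)-f(y)\|\to0$, and it is at most $\eta$ off $E$ when $R$ is large.
\end{proof}

\subsection{Adaptive choices of finite sets}

The fibers of $\ell$ may be very large, but on a fixed set of bounded size they are probably small. We need this for a nested sequence of labellings, and for sets which depend on the labellings themselves.

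\begin{definition}
Fix positive integers $n_1,n_2,\dots$. A \textit{strategy} selects, for some $N$, subsets $Y_N,Y_{N-1},\dots,Y_1$ of $X$ in this order, with $\#Y_k\leq n_k$. After selecting $Y_k$ it is shown a partition of $Y_k$. Each selection is a function of the partitions shown so far.
\end{definition}

\begin{lemma}\label{adaptive}
Let $X$ be Hilbertian, let $n_k$ be positive integers and let $E_k$ be entourages, $k\geq1$. There are uniform random labellings $q_1,q_2,\dots$ on one probability space with the following properties.
\begin{enumerate}
\item If $q_{k+1}(x)=q_{k+1}(y)$, then $q_k(x)=q_k(y)$.
\item Suppose a strategy is shown, for each $k$, the partition of $Y_k$ by the values of $q_k$. Then with probability at least $3/4$, for all $k\leq N$ and all $x,y\in Y_k$ with $q_k(x)=q_k(y)$, we have $(x,y)\in E_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta_k=2^{-k-2}n_k^{-2}$. We construct independent uniform random labellings $\ell_1,\ell_2,\dots$ and set $q_k=(\ell_1,\dots,\ell_k)$, with $q_0$ constant. Given $q_{k-1}$, choose an entourage $E_k'\subseteq E_k$ on which $\bbp(q_{k-1}(x)\neq q_{k-1}(y))\leq\eta_k$. By Lemma \ref{hash}, choose $\ell_k$ with $\bbp(\ell_k(x)=\ell_k(y))\leq\eta_k$ off $E_k'$. Property 1 is clear.

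Call $(x,y)$ \textit{$k$-bad} if $\ell_k(x)=\ell_k(y)$ and either $(x,y)\notin E_k'$ or $q_{k-1}(x)\neq q_{k-1}(y)$. A fixed pair is $k$-bad with probability at most $\eta_k$, whether or not it lies in $E_k'$. This event depends only on $\ell_1,\dots,\ell_k$.

Run the strategy a second time, showing it the partitions given by $\ell_k$ in place of $q_k$, and let $Y_k'$ be the sets it selects. The set $Y_k'$ depends only on $\ell_{k+1},\dots,\ell_N$. Hence, with probability at least $1-\sum_kn_k^2\eta_k\geq3/4$, no $Y_k'$ contains a $k$-bad pair. On this event $\ell_k$ and $q_k$ induce the same partition of $Y_k'$, and points in a common block are $E_k$-close. Downward induction on $k$ then shows that the two runs coincide.
\end{proof}

By Fubini's theorem, property 2 remains true for strategies which also use randomness independent of $(q_k)$.

\subsection{A proof of Theorem \ref{abelian}}

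\begin{proof}
Necessity is Lemma \ref{necessary}. Let $X$ be Hilbertian and let $\nu$ be a continuous seminorm on $A(X)$. Apply Lemma \ref{adaptive} with $n_k=2^k$ and $E_k=\{(x,y):\nu(x-y)\leq4^{-k}\}$. Extend $q_k$ to a random homomorphism from $A(X)$ to the free abelian group on its set of labels, and put
\[\psi(w)=\sum_{k\geq1}2^{-k}\,\bbe|q_k(w)|.\]
Word length in a free abelian group is the $\ell_1$-norm. Thus $\psi(w)=\|\Psi(w)\|_1$ for a homomorphism $\Psi$ from $A(X)$ to a real $L^1$-space. The function
\[\psi(x-y)=\sum_{k\geq1}2^{1-k}\,\bbp(q_k(x)\neq q_k(y))\]
is small near the diagonal, so $\Psi$ is continuous by the universal property.

We claim that $\psi(w)<1/4$ implies $\nu(w)\leq1$. Choose $N$ with $|w|\leq2^N$ and put $w_{N+1}=w$. Consider the following strategy. For $k=N,\dots,1$, if $|w_{k+1}|\leq2^k$, select the support of $w_{k+1}$ as $Y_k$. Obtain $w_k$ from $w_{k+1}$ by removing, according to a fixed rule, pairs of terms $+x$ and $-y$ with $x,y$ in a common block, until no such pair is left. If $|w_{k+1}|>2^k$, select empty sets from then on.

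By Markov's inequality, $\sum_k2^{-k}|q_k(w)|<1/2$ with probability greater than $1/2$. Fix an outcome for which both this inequality and the conclusion of Lemma \ref{adaptive} hold. Whenever $w_k$ is defined, property 1 gives $q_k(w_k)=q_k(w)$. No cancellation occurs in $q_k(w_k)$, so
\[|w_k|=|q_k(w)|<2^{k-1}.\]
Therefore every $w_k$ is defined and $w_1=0$. The difference $w_{k+1}-w_k$ is a sum of at most $2^k$ terms $x-y$ with $(x,y)\in E_k$. Hence $\nu(w)\leq\sum_k2^k4^{-k}\leq1$, as claimed.

As $\nu$ varies, the homomorphisms $\Psi$ embed $A(X)$ in a product of $L^1$-spaces. By Schoenberg's theorem, $\exp(-\|\cdot\|_1)$ is positive definite on a real $L^1$-space \cite{Sch,Usp}. So each $e^{-\psi}$ is positive definite, and Lemma \ref{criterion} applies.
\end{proof}

\section{Random semicoverings and a proof of Theorem \ref{nonabelian}}\label{sectionsemi}

In $F(X)$, the cost of cancelling $x$ against $y^{-1}$ depends on the word which conjugates the pair. We keep track of that word by a vertex of a semicovering.

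Until Section \ref{reduction}, $X$ is a countable subset of the unit sphere of real $\ell_2$, with the metric uniformity. We write $F=F(X)$, fix a continuous seminorm $\nu$ on $F$, and put $d(p,p')=\nu(p^{-1}p')$.

\subsection{Labellings with almost finite fibers}

\begin{lemma}\label{almostfinite}
Let $B\subseteq X$ be finite, let $\eps>0$ and let $I=B\sqcup\bbn$. There are non-empty finite sets $Z_i\subseteq X$ for $i\in I$, and a uniform random labelling $\gamma$ with values in $I$, such that
\begin{enumerate}
\item $Z_z=\{z\}$ and $\gamma(z)=z$ for $z\in B$;
\item $\dist(x,Z_{\gamma(x)})\leq\eps$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=\min\{1,\eps^2/9\}$, $\chi(t)=\max\{0,1-t/\tau\}$ and $t_n(x)=\sum_{i>n}x_i^2$. For $n\geq1$ let $\phi_n(x)=x_n^2\chi(t_n(x))$. Since $\chi$ is non-increasing and $x_n^2=t_{n-1}(x)-t_n(x)$, we have
\[\frac\tau2=\int_0^1\chi\leq\sum_n\phi_n(x)\leq1.\]
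Since $\sum_n|x_n^2-y_n^2|\leq2\|x-y\|$, we also have
\[\sum_n|\phi_n(x)-\phi_n(y)|\leq2(1+1/\tau)\|x-y\|.\]

We sample from all the vectors $\phi(x)$ at once, as in \cite{KT}. Take a Poisson process of unit intensity on $\bbn\times[0,1]\times[0,\infty)$. Among its points $(n,s,t)$ with $s<\phi_n(x)$, take the one with least $t$, and put $\gamma'(x)=n$. As $X$ is countable, this defines $\gamma'$ on all of $X$ outside one null event, which we discard. Considering the first point with $s<\max\{\phi_n(x),\phi_n(y)\}$ gives
\[\bbp(\gamma'(x)\neq\gamma'(y))\leq\frac2\tau\sum_n|\phi_n(x)-\phi_n(y)|.\]
So $\gamma'$ is uniform. If $\gamma'(x)=n$, then $t_n(x)<\tau$. The set $\{x\in X:t_n(x)<\tau\}$ lies within $\sqrt\tau$ of a finite-dimensional ball. It therefore lies within $3\sqrt\tau\leq\eps$ of a non-empty finite set $Z_n\subseteq X$.

Choose $r_0\in(0,\eps)$ so that the $r_0$-balls about the points of $B$ are disjoint, and let $r$ be uniform on $(0,r_0)$. Put $\gamma(x)=z$ if $z\in B$ and $\|x-z\|<r$, and put $\gamma(x)=\gamma'(x)$ if there is no such $z$. This raises the probability of separating $x$ from $y$ by at most $\#B\cdot\|x-y\|/r_0$.
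\end{proof}

\subsection{Towers of forests}\label{towers}

The construction uses the following data for $k\geq1$, to be chosen in Section \ref{parameters}:
\begin{itemize}
\item integers $1\leq b_1\leq b_2\leq\cdots$, and $\delta_k=2^{-k}/b_k$;
\item finite sets $X_k\subseteq X$ and numbers $\eps_k>0$, with the labellings $\gamma_k$ and sets $Z_{k,i}$ which Lemma \ref{almostfinite} gives for $B=X_k$ and $\eps=\eps_k$;
\item uniform random labellings $q_k$ satisfying property 1 of Lemma \ref{adaptive}.
\end{itemize}
In this subsection we fix an outcome of all these labellings.

Let $U_j$ be the free group on $X_j\sqcup\bbn$, with identity $1$. We call its elements \textit{states}, and extend $\gamma_j$ to a homomorphism $F\to U_j$. For a reduced word $u=i_1^{\sigma_1}\cdots i_m^{\sigma_m}$ in $U_j$, put
\[G_j(u)=Z_{j,i_1}^{\sigma_1}\cdots Z_{j,i_m}^{\sigma_m}\subseteq F,\qquad G_j(1)=\{e\}.\]
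The state $u$ is \textit{$k$-active} if $\#G_j(u)\leq b_k$. It is \textit{central} if it lies in the subgroup $\langle X_j\rangle$, which we regard as a subgroup of both $U_j$ and $F$. For central $u$ we have $G_j(u)=\{u\}$.

Let $T_j$ be the oriented graph with vertex set $F\times U_j$ having, for each vertex $(p,u)$ and each $x\in X$, an edge
\[(p,u)\longrightarrow(px,u\gamma_j(x))\]
with \textit{letter} $x$. Each component is a copy of the Cayley tree of $F$, so $T_j$ is a forest. The vertex $(p,u)$ has state $u$, and we call the elements $pg^{-1}$ with $g\in G_j(u)$ its \textit{positions}.

\begin{remark}
The quotient $F\backslash T_j$ has vertex set $U_j$, and its edge space from $u$ to $ui$ is $\gamma_j^{-1}(i)$. If these sets were open, it would be a semicovering $\spaces$-graph in the sense of \cite{BrOpen}, belonging to the open subgroup $\ker\gamma_j$. If each $G_j(u)$ were a single coset representative, passing to positions would be the retraction onto the vertex group used there.
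\end{remark}

\begin{definition}
A \textit{$k$-tower} $S$ is a sequence of countable oriented forests $S_1,\dots,S_k$ with the following structure.
\begin{enumerate}
\item Each vertex of $S_j$ has a state in $U_j$, and each edge has a letter in $X$. An edge with letter $x$ starting at a vertex of state $u$ ends at a vertex of state $u\gamma_j(x)$.
\item If $j<k$ and the vertex $a$ of $S_j$ has a $k$-active state $u$, then $a$ has a \textit{pointer} $\lambda_g(a)$ for each $g\in G_j(u)$. This is a vertex of $S_{j+1}$ of state $1$.
\end{enumerate}
A \textit{subtower} consists of subforests $S_j'\subseteq S_j$ which together are closed under pointers, and such that $S_j'$ contains every path of $S_j$ between two of its vertices. The \textit{hull} of a set of vertices is the smallest subtower containing it.
\end{definition}

Here a path is a walk without backtracking. Vertices are called active or central according to their states. For each $N$, the forests $T_1,\dots,T_N$ form an $N$-tower with pointers $\lambda_g(p,u)=(pg^{-1},1)$. Left multiplication on the first coordinate is an action of $F$ by automorphisms of this tower.

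\begin{folding}
We recall the folding of Stallings \cite{Sta}. Suppose the vertices and edges of an oriented forest are colored. Let $K$ be the graph whose vertices are the vertex colors, with one oriented edge for each triple consisting of an initial vertex color, an edge color and a terminal vertex color. The forest maps to $K$, and each of its components lifts to the universal cover of a component of $K$. The \textit{folded forest} is the disjoint union of the images of these lifts.

Two vertices are identified by folding exactly when they are joined by a walk whose image in $K$ is closed and null-homotopic. It is equivalent to ask this of the path between them. Folding preserves colors and does not merge components.
\end{folding}

\begin{stage}
\textit{Stage $k$} is the following random operation on a $k$-tower $S$.
\begin{enumerate}
\item \textit{Thinning.} Delete each edge of each $S_j$ independently with probability $\delta_k$. The remaining steps refer to the thinned tower.
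\item \textit{Linking.} A \textit{link} in $S_k$ is either an edge between two central vertices, or a path of two edges whose ends are central, whose middle vertex is not central, and whose two letters have the same $q_k$-label. For vertices of $S_k$, write $a\approx a'$ if they are equal or joined by a chain of links.
\item \textit{Folding.} For $j=k-1,\dots,1$ in turn, color each edge of $S_j$ by the $q_k$-label of its letter. Color a $k$-active vertex $a$ by its state together with the family of $\approx$-classes of its pointers $\lambda_g(a)$. Give every other vertex a color of its own. Write $a\approx a'$ if folding identifies $a$ and $a'$.
\end{enumerate}
For $k\geq2$ the output is the $(k-1)$-tower of folded forests. States and pointers descend to it, by the choice of colors, and we forget the pointers that a $(k-1)$-tower does not have. A folded edge receives the first letter, in a fixed enumeration of $X$, among the letters of its preimages. These letters all have the same $q_k$-label, so the choice has no effect on the relations $\approx$ of later stages.
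\end{stage}

\begin{lemma}\label{local}
Two distinct vertices of $S_k$ are equivalent if and only if the path between them is a concatenation of links. If $S'$ is a subtower of the thinned tower $S$, then the relations $\approx$ computed in $S'$ are the restrictions of those computed in $S$. The output of $S'$ is a subtower of the output of $S$, up to replacing letters by letters with the same $q_k$-label.
\end{lemma}
\begin{proof}
Suppose two consecutive links of a chain backtrack along an edge. Either both consist of that edge, and they cancel, or both have two edges and the same middle vertex. In the second case all their letters have the same $q_k$-label, so they cancel or can be replaced by one link. A shortest chain is therefore a path. This proves the first assertion, and the second for $S_k$.

If the second assertion holds for $S_{j+1}$, then two vertices or edges of $S_j'$ have equal colors in $S'$ exactly when they have equal colors in $S$. Identification under folding depends only on the path between two vertices, so the assertion holds for $S_j$.

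Consequently the folding of $S_j'$ embeds in the folding of $S_j$. Two vertices of its image which lie in one component come from one component of $S_j$. They are thus joined by the image of a path in $S_j'$, and this image contains the path between them. Closure under pointers is inherited from $S'$.
\end{proof}

\begin{lemma}\label{hull}
There is an integer $n_k$, depending only on $k$ and $b_k$, with the following property. For any $k$-tower $S$ and any two vertices of $S_1$, the probability that their hull in the thinned tower has more than $n_k$ vertices is at most $2^{-k-2}$.
\end{lemma}
\begin{proof}
Put $m_1=2$. Recursively choose $L_j$ with $m_j^2(1-\delta_k)^{L_j}\leq2^{-k-2}/k$, and put $m_{j+1}=b_km_j^2(L_j+1)$.

The part of the hull in $S_j$ consists of a set $P_j$ of vertices and the surviving paths between them. Here $P_1$ is the given pair, and $P_{j+1}$ is the set of pointers from the part in $S_j$. In particular, $P_j$ is determined by the thinning of $S_1,\dots,S_{j-1}$. If $\#P_j\leq m_j$, then outside an event of conditional probability at most $2^{-k-2}/k$, no path of length greater than $L_j$ between points of $P_j$ survives. In that case the part in $S_j$ has at most $m_j^2(L_j+1)$ vertices, and $\#P_{j+1}\leq m_{j+1}$. Take $n_k=\sum_{j\leq k}m_j^2(L_j+1)$.
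\end{proof}

\subsection{A positive definite function}\label{parameters}

Enumerate $F=\{v_1,v_2,\dots\}$. For $v\in F$ define random finite subsets of $F$ by $W_1(v)=\{v\}$ and
\[W_{j+1}(v)=\{g\,c_0^{-1}c:\ c\in W_j(v),\ c_0\text{ an initial segment of }c,\ g\in G_j(\gamma_j(c_0))\}.\]
Initial segments include $e$ and $c$. The set $W_k(v)$ involves only $\gamma_1,\dots,\gamma_{k-1}$.

We now choose the data recursively. Suppose the data with index less than $k$, other than the $q_j$, have been chosen. Take an integer $b_k$, at least $1$ and at least as large as its predecessors, and a finite set $X_k$, both so large that for each $v\in\{v_1,\dots,v_k\}$ the following hold simultaneously with probability at least $1-2^{-k}$:
\begin{enumerate}
\item[(a)] $\gamma_j(c_0)$ is $k$-active whenever $j<k$ and $c_0$ is an initial segment of a word in $W_j(v)$;
\item[(b)] $W_k(v)\subseteq\langle X_k\rangle$;
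\item[(c)] $\sum_{j\leq k}\sum_{c\in W_j(v)}(2|c|+2)\leq b_k$.
\end{enumerate}
This is possible because $X$ is countable and all the random sets involved are finite. Take $n_k$ from Lemma \ref{hull} and put $\theta_k=2^{-k}/(n_1\cdots n_k)$. By Lemma \ref{continuity}, choose $\eps_k>0$ so that
\begin{equation}\label{short}
\nu(ux^\sigma y^{-\sigma}u^{-1})\leq\theta_k\quad\text{if }u\in\langle X_k\rangle,\ |u|\leq n_k,\ \sigma=\pm1,\ \|x-y\|\leq2\eps_k.
\end{equation}
Then take $\gamma_k$ from Lemma \ref{almostfinite}, independent of its predecessors. When the recursion is complete, take $(q_k)$ from Lemma \ref{adaptive}, for the integers $n_k$ and the entourages $E_k=\{(x,y):\|x-y\|\leq\eps_k\}$, independent of $(\gamma_k)$.

Apply stages $N,N-1,\dots,1$ to the tower $(T_1,\dots,T_N)$. For $p,p'\in F$, write $p\sim_Np'$ if the images of the vertices $(p,1)$ and $(p',1)$ of $T_1$ are equivalent at stage $1$. This is a random equivalence relation on $F$, and its law is invariant under left multiplication. Put
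\[\varphi_N(w)=\bbp(e\sim_Nw).\]
The indicator of an equivalence relation is a positive semidefinite kernel, so $\varphi_N$ is positive definite. This observation is familiar from invariant percolation; see \cite{MR}. By transitivity, $1-\varphi_N$ is a seminorm.

\begin{lemma}\label{upper}
Let $v\in\{v_1,\dots,v_k\}$, $N\geq k$, $\sigma=\pm1$ and $x,y\in X$. Then $h=vx^\sigma y^{-\sigma}v^{-1}$ satisfies
\[1-\varphi_N(h)\leq3\cdot2^{-k}+\bbp(q_k(x)\neq q_k(y))+\sum_{j\leq k}\bbp(\gamma_j(x)\neq\gamma_j(y)).\]
\end{lemma}
\begin{proof}
Fix an outcome of the labellings for which (a)--(c) hold, $q_k(x)=q_k(y)$, and $\gamma_j(x)=\gamma_j(y)$ for all $j\leq k$. For $j\leq k$ and $c\in W_j(v)$, put $r=vc^{-1}$. Let $\beta_{j,c}$ be the walk in $T_j$ which starts at $(r,1)$ and spells $c\,x^\sigma y^{-\sigma}c^{-1}$. It ends at $(hr,1)$. Apart from the middle one, its vertices occur in mirror pairs
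\begin{equation}\label{mirror}
(rc_0,\gamma_j(c_0)),\qquad(hrc_0,\gamma_j(c_0)),
\end{equation}
where $c_0$ is an initial segment of $c$.

By (c), these walks have at most $b_k$ edges in total. The probability that the image of one of these edges is deleted in one of the stages $N,\dots,k$ is at most $b_k\sum_{i\geq k}\delta_i\leq2^{1-k}$. Suppose no such deletion occurs. Then every $\beta_{j,c}$ maps to a walk in the thinned tower of stage $k$, with the $q_k$-labels of its letters unchanged. We show by downward induction on $j$ that the ends of this walk are equivalent.

Let $j=k$. By (b), every vertex of the walk is central, except possibly the middle one. If the middle vertex is not central, the two edges at it coincide or form a link, since $q_k(x)=q_k(y)$. So the ends are equivalent.

Let $j<k$. The two vertices \eqref{mirror} have the same state, which is $k$-active by (a). For $g\in G_j(\gamma_j(c_0))$ their pointers are $(rc_0g^{-1},1)$ and $(hrc_0g^{-1},1)$. Since $rc_0g^{-1}=v(gc_0^{-1}c)^{-1}$, these are the ends of $\beta_{j+1,\,gc_0^{-1}c}$. Their images are equivalent by induction, so mirror vertices have equal colors. Mirror edges have equal colors as well. The image of $\beta_{j,c}$ in the graph of colors is therefore a walk followed by its reverse, and folding identifies its ends.

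Taking $j=1$ and $c=v$ gives $e\sim_Nh$. Adding the probabilities of the excluded events proves the lemma.
\end{proof}

\begin{lemma}\label{lower}
If $\varphi_N(w)>1/2$, then $\nu(w)\leq1$.
\end{lemma}
\begin{proof}
We modify the process by pruning it. At each stage $k$, immediately after thinning, replace the tower by the hull $H_k$ of the images of $(e,1)$ and $(w,1)$. By Lemma \ref{local}, these two vertices are still equivalent at stage $1$ with probability $\varphi_N(w)$.

An \textit{ancestor} of a vertex or edge in the $j$th forest at stage $k$ is a vertex or edge of $T_j$ which has survived all deletions and prunings so far and maps to it. To carry out the thinning, attach an independent coin to each pair consisting of a stage and an edge of some $T_j$. Let each current edge use the coin of its first ancestor in a fixed enumeration.

Once these coins and the $\gamma_j$ are fixed, the pruned process is a strategy. It selects as $Y_k$ the set of letters occurring in $H_k$, and it needs only the partition of $Y_k$ by $q_k$ to complete stage $k$. If some $H_k$ has more than $n_k$ vertices, let the strategy select empty sets from that stage on. By Lemmas \ref{hull} and \ref{adaptive}, the following hold for all $k\leq N$ with probability at least $1/2$:
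\begin{enumerate}
\item[(i)] $H_k$ has at most $n_k$ vertices;
\item[(ii)] letters $x,y$ of $H_k$ with $q_k(x)=q_k(y)$ satisfy $\|x-y\|\leq\eps_k$.
\end{enumerate}
Fix an outcome for which (i) and (ii) hold and the two marked vertices are equivalent at stage $1$.

Two facts follow from the definitions. First, every edge of $H_k$ has an ancestor with the same letter, and the ends of that ancestor are ancestors of the ends of the edge. Second, if $(p,u)$ is an ancestor of a vertex $a$ of $H_k$ with a pointer $\lambda_g(a)$, then $(pg^{-1},1)$ is an ancestor of $\lambda_g(a)$. Indeed, $u$ was active at every earlier stage, and hulls are closed under pointers.

For two vertices of $T_j$ with the same state, put
\[D\big((p,u),(p',u)\big)=\max_{g\in G_j(u)}d(pg^{-1},p'g^{-1}).\]
Define $\Delta_{N+1}=0$ and $\Delta_k=n_k(\theta_k+\Delta_{k+1})$. We prove the following statement by downward induction on $k$.
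\begin{quote}
Let $a\approx a'$ be vertices of the $j$th forest of $H_k$, and if $j=k$ assume both have state $1$. Then $D\leq\Delta_k$ on every pair consisting of an ancestor of $a$ and an ancestor of $a'$.
\end{quote}
The inductive hypothesis implies that $D\leq\Delta_{k+1}$ on any two ancestors of a single vertex of $H_k$. For $k=N$ this holds because each vertex has just one ancestor.

Suppose first that $j=k$. By Lemma \ref{local}, the path from $a$ to $a'$ is a concatenation of links. By (i), it has at most $n_k$ vertices, and their states have length at most $n_k$. For each edge of the path choose an ancestor with the same letter. A central vertex $(p,u)$ of $T_k$ has the single position $pu^{-1}$.

If a link is a single edge, its chosen ancestor has the form $(p,u)\to(px,uz)$, where $z=\gamma_k(x)\in X_k$ and $\|x-z\|\leq\eps_k$. By \eqref{short}, the positions of its ends are at distance $\nu(uxz^{-1}u^{-1})\leq\theta_k$.

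If a link has two edges, its middle vertex has state $ui^\sigma$ with $u$ central and $i\in\bbn$. The only central neighbor of this state in the Cayley tree of $U_k$ is $u$. So the two chosen ancestors join $(p,u)$ to $(px^\sigma,ui^\sigma)$ and $(p',u)$ to $(p'y^\sigma,ui^\sigma)$, where $\gamma_k(x)=\gamma_k(y)=i$. By (ii), $\|x-y\|\leq\eps_k$. Choose $z\in Z_{k,i}$ with $\|x-z\|\leq\eps_k$, and put $g=uz^\sigma\in G_k(ui^\sigma)$. Then \eqref{short} and the inductive hypothesis give
\[d(pu^{-1},px^\sigma g^{-1})\leq\theta_k,\quad d(px^\sigma g^{-1},p'y^\sigma g^{-1})\leq\Delta_{k+1},\quad d(p'y^\sigma g^{-1},p'u^{-1})\leq\theta_k.\]

At each central vertex of the path, including $a$ and $a'$, changing from one ancestor to another moves the position by at most $\Delta_{k+1}$. Thus each edge of the path contributes at most $\theta_k$ and each vertex at most $\Delta_{k+1}$. The total is at most $\Delta_k$.

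For $j<k$ we use downward induction on $j$. The vertices $a$ and $a'$ have the same color. If they are not $k$-active, then $a=a'$ and $D\leq\Delta_{k+1}\leq\Delta_k$. Otherwise they have a common $k$-active state $u$, and $\lambda_g(a)\approx\lambda_g(a')$ for every $g\in G_j(u)$. Let $(p,u)$ and $(p',u)$ be ancestors of $a$ and $a'$. Then $(pg^{-1},1)$ and $(p'g^{-1},1)$ are ancestors of these pointers, so the case $j+1$ gives $d(pg^{-1},p'g^{-1})\leq\Delta_k$. This proves the statement.

Applying it to the marked vertices with $j=k=1$, we obtain
\[\nu(w)\leq\Delta_1=\sum_{k\leq N}n_1\cdots n_k\,\theta_k\leq1.\qedhere\]
\end{proof}

\begin{lemma}\label{countable}
There is a continuous real positive definite function $\varphi$ on $F$, with $\varphi(e)=1$, such that $\varphi(w)>1/2$ implies $\nu(w)\leq1$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a pointwise limit of a subsequence of $(\varphi_N)$. It is positive definite, $1-\varphi$ is a seminorm, and Lemma \ref{lower} gives the implication. For fixed $v$, the estimate of Lemma \ref{upper} holds for $\varphi$ and all large $k$. Since the labellings are uniform, $1-\varphi(vx^\sigma y^{-\sigma}v^{-1})$ is small near the diagonal. By Lemma \ref{continuity}, $\varphi$ is continuous.
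\end{proof}

\subsection{A proof of Theorem \ref{nonabelian}}\label{reduction}

\begin{proof}
Necessity is Lemma \ref{necessary}. Let $X$ be separable and Hilbertian, and let $V$ be a neighborhood of the identity in $F(X)$. The group $F(X)$ is separable. By Guran's theorem, every separable Hausdorff group embeds in a product of second countable groups \cite[\S3.4]{AT}. Hence there are a continuous homomorphism $\Theta$ from $F(X)$ to a metrizable group $G$, and a continuous seminorm $\nu$ on $G$, such that $\nu(\Theta(w))\leq1$ implies $w\in V$.

A Hilbert space embeds uniformly in the unit sphere of a Hilbert space, through the positive definite kernel $\exp(-\|a-b\|^2)$ \cite{Sch}. The two-sided uniformity of $G$ has a countable base. So there are uniformly continuous maps $f_1,f_2,\dots$ from $X$ to unit spheres such that $\Theta|_X$ is uniformly continuous for the uniformity they generate. Put $f=\bigoplus_{n\geq1}2^{-n/2}f_n$ and $X'=f(X)$. Since $X'$ is separable, we may regard it as a subset of the unit sphere of $\ell_2$. The map $\Theta|_X$ factors through a uniformly continuous map on $X'$, so $\Theta$ factors through the induced homomorphism $F(X)\to F(X')$. Let $\nu'$ be the pullback of $\nu$ to $F(X')$.

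Choose a countable dense set $X''\subseteq X'$ and apply Lemma \ref{countable} to the pullback of $\nu'$ to $F(X'')$. The GNS construction gives a representation $\pi$ of $F(X'')$ and a unit vector $\xi$ such that $\|\pi(w)\xi-\xi\|<1$ implies $\nu'(w)\leq1$. A unitary group is complete in its two-sided uniformity. Thus $\pi|_{X''}$ extends to a uniformly continuous map on $X'$, and $\pi$ extends to a representation of $F(X')$.

The set $\{w\in F(X'):\|\pi(w)\xi-\xi\|<1\}$ is open. Its intersection with the dense subgroup generated by $X''$ lies in the closed set $\{\nu'\leq1\}$, and therefore so does the whole set. Composing $\pi$ with $F(X)\to F(X')$ verifies the condition of Lemma \ref{criterion} for $V$.
\end{proof}

\section{Hamming cubes and a proof of Theorem \ref{negative}}\label{sectioncubes}

\subsection{Functions on cubes}

Give $Q_n=(\bbz/2)^n$ the uniform probability measure and the normalized Hamming metric $h$. A function $f$ from $Q_n$ to a Hilbert space has an expansion $f=\sum_A\hat f(A)\chi_A$ in the characters $\chi_A$, $A\subseteq\{1,\dots,n\}$. Let $f^{\leq J}$ be the sum of the terms with $\#A\leq J$, and put $f^{>J}=f-f^{\leq J}$. The combination of the next two lemmas comes from the work of Khot and Naor on transportation cost metrics \cite{KN}.

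\begin{lemma}\label{lowdegree}
Let $\mathcal F$ be a uniformly equicontinuous family of maps from cubes $Q_n$, of varying dimensions, to the unit ball of a Hilbert space. For each $\eta>0$ there is $J$ such that $\bbe\|f^{>J}\|^2\leq\eta^2$ for all $f\in\mathcal F$.
\end{lemma}
\begin{proof}
Let $x$ be uniform in $Q_n$. Independently of $x$, let $z$ have independent coordinates, each equal to $1$ with probability $t<1/2$. Then
\[\bbe\|f(x)-f(x+z)\|^2=2\sum_A\big(1-(1-2t)^{\#A}\big)\|\hat f(A)\|^2.\]
Since $\bbp(h(z,0)>\sqrt t)\leq\sqrt t$, we can choose $t>0$ so that the left side is at most $\eta^2$ for all $f\in\mathcal F$. Take $J$ with $(1-2t)^J\leq1/2$.
\end{proof}

\begin{lemma}\label{code}
For each $J$ there are $n$ and a subgroup $C\subseteq Q_n$ such that
\begin{enumerate}
\item no $\chi_A$ with $0<\#A\leq2J$ is trivial on $C$;
\item for each coset of $C$, at least half of the points of $Q_n$ are at distance at least $1/4$ from it.
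\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be generated by $m=\lceil\sqrt n\rceil$ independent uniform elements. A given non-trivial character is trivial on $C$ with probability $2^{-m}$, and there are at most $(n+1)^{2J}$ characters to consider. So property 1 holds for some $C$ when $n$ is large. By Hoeffding's inequality, the $1/4$-neighborhood of a coset has measure at most $2^me^{-n/8}$, which tends to $0$.
\end{proof}

\subsection{The free locally convex space of a sphere}

\begin{proof}[Proof of Theorem \ref{negative}(1)]
For $\mu\in L(X)$, let $\nu(\mu)$ be the supremum of $|\mu(g)|$ over all $1$-Lipschitz functions $g:X\to[0,1]$. This is a seminorm of vector spaces, and it is continuous because $\nu(x-y)\leq\|x-y\|$. Suppose $L(X)$ is unitarily representable, and take $\pi,\xi,\alpha$ from Lemma \ref{criterion} for $V=\{\nu<1\}$.

Define $\iota:Q_n\to X$ by $\iota(x)=n^{-1/2}((-1)^{x_1},\dots,(-1)^{x_n},0,\dots)$, so that $\|\iota(x)-\iota(x')\|=2\sqrt{h(x,x')}$. For a subgroup $C\subseteq Q_n$, let $\mu_x\in L(X)$ be the average of the basis elements $\iota(x+c)$, $c\in C$. Put $f_C(x)=\pi(\mu_x)\xi$. The difference $\mu_x-\mu_{x'}$ is an average of differences of points at distance $2\sqrt{h(x,x')}$. By local convexity, the maps $f_C$, for all $n$ and $C$, form a uniformly equicontinuous family.

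Take $J$ from Lemma \ref{lowdegree} with $\eta=\alpha/4$, and $C$ from Lemma \ref{code}. Since $f_C$ is invariant under $C$, the function $f_C^{\leq J}$ is constant. For independent uniform $x,x'$ we therefore have
\[\bbe\|f_C(x)-f_C(x')\|^2=2\,\bbe\|f_C^{>J}\|^2\leq\alpha^2/8.\]
On the other hand, $h(x',x+C)\geq1/4$ with probability at least $1/2$. In that case the function $g=\min\{1,\dist(\cdot,\iota(x+C))\}$ shows that $\nu(\mu_x-\mu_{x'})\geq1$, so $\|f_C(x)-f_C(x')\|\geq\alpha$. The expectation is thus at least $\alpha^2/2$, a contradiction.
\end{proof}

\subsection{A non-separable example}

We use Kuratowski's free set theorem \cite{Kur}: if a finite set $\Phi(B)\subseteq\kappa$ is assigned to each $m$-element subset $B$ of a cardinal $\kappa\geq\aleph_m$, then there is a set $M\subseteq\kappa$ of size $m+1$ with $i\notin\Phi(M\setminus\{i\})$ for all $i\in M$.

Let $Y$ be the group of finitely supported vectors in real $\ell_2(\aleph_\omega)$. Let $\Sigma$ be the set of non-empty finite subsets of $Y$, directed by inclusion, and put
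\[X=Y\sqcup\Sigma\sqcup\{\ast\}.\]
For $\eps>0$ and $s_0\in\Sigma$, a basic entourage consists of the diagonal, the pairs in $Y$ at distance less than $\eps$, and the pairs in $\{\ast\}\cup\{s\in\Sigma:s\supseteq s_0\}$. This is a Hausdorff uniformity. It is Hilbertian: for the entourage just described, send $y\in Y$ to $y/\eps$, and send the remaining equivalence classes to orthonormal vectors orthogonal to $Y$.

\begin{lemma}\label{lamps}
There is a continuous seminorm $\nu$ on $F(X)$ such that
\[\nu(y^{-1}s\,{\ast}^{-1}y)\geq\dist(y,s)\quad\text{for all }y\in Y,\ s\in\Sigma.\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the free abelian group on symbols $[b,s]$ with $b\in Y$ and $s\in\Sigma$. Let $\Gamma=\Lambda\rtimes Y$, where $a\in Y$ acts by $a\cdot[b,s]=[b+a,s]$. The group $\Gamma$ is generated by the elements of the following three kinds, to which we assign costs:
\begin{enumerate}
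\item $a\in Y$, of cost $\|a\|$;
\item $[b,s]-[b',s]$, of cost $\|b-b'\|$;
\item $\pm[b,s]$ with $-b\in s$, of cost $0$.
\end{enumerate}
The infimum of the total cost of a factorization is a seminorm on $\Gamma$. Let $\nu$ be its pullback under the homomorphism $F(X)\to\Gamma$ given by $y\mapsto y$, $s\mapsto[0,s]$ and $\ast\mapsto e$.

To check continuity, let $v\in F(X)$ have image $mb$, with $m\in\Lambda$ and $b\in Y$. Conjugation by $mb$ takes $a\in Y$ to $(m-a\cdot m)a$, whose seminorm is at most $(|m|+1)\|a\|$. It takes $[0,s]$ to $[b,s]$, whose seminorm is $0$ once $s\supseteq\{-b\}$. So $\nu$ is continuous by Lemma \ref{continuity}.

The image of $y^{-1}s\,{\ast}^{-1}y$ is $[-y,s]$. Consider a factorization of this element in which the factors of the first and second kinds have total costs $c_1$ and $c_2$. Moving the factors of the first kind to the right expresses $[-y,s]$ as a sum of translates of the other factors, by vectors of norm at most $c_1$. Form a graph on $Y$ by joining $b$ to $b'$ for each term $[b,s]-[b',s]$ of the second kind in this sum. The coefficients of the symbols $[b,s]$, for $b$ in the component of $-y$, add up to $1$. Terms of the second kind contribute $0$ to this total. Hence the component contains a point $b+a$ with $-b\in s$ and $\|a\|\leq c_1$. This point is within $c_2$ of $-y$, so $\dist(y,s)\leq c_1+c_2$.
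\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(2)]
Suppose $F(X)$ is unitarily representable, and take $\pi,\xi,\alpha$ from Lemma \ref{criterion} for $V=\{\nu<1/2\}$. Put $\xi_y=\pi(y)\xi$ and $R_s=\pi(s\,{\ast}^{-1})-1$. Then $y\mapsto\xi_y$ is uniformly continuous and $\|R_s\|\leq2$. By Lemma \ref{lamps},
\begin{equation}\label{far}
\|R_s\xi_y\|\geq\alpha\quad\text{if }\dist(y,s)\geq1/2.
\end{equation}
The net $s\,{\ast}^{-1}$ converges to $e$. So for each $y$ there is $s(y)\in\Sigma$ such that
\begin{equation}\label{near}
\|R_s\xi_y\|\leq\alpha/4\quad\text{if }s\supseteq s(y).
\end{equation}

Fix $n$. For an $n$-element set $A\subseteq\aleph_\omega$, let $y_A=n^{-1/2}1_A$. For a set $B$ of size $2n-1$, let $\Phi(B)$ be the union of the supports of the vectors in the sets $s(y_A)$, as $A$ ranges over the $n$-element subsets of $B$. Kuratowski's theorem gives a set $M$ of size $2n$ such that, for every $n$-element set $A\subseteq M$, all vectors in $s(y_A)$ vanish on $M\setminus A$.

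Split $M$ into $n$ pairs and identify $Q_n$ with the subsets containing one point of each pair. We obtain vectors $y_x$, $x\in Q_n$, such that
\begin{equation}\label{free}
\|y_x-y_{x'}\|^2=2h(x,x'),\qquad\dist(y_{x'},s(y_x))^2\geq h(x,x').
\end{equation}
The maps $f_n(x)=\xi_{y_x}$, $n\geq1$, are uniformly equicontinuous.

Take $J$ from Lemma \ref{lowdegree} with $\eta=\alpha/16$, take $n$ and $C$ from Lemma \ref{code}, and write $f=f_n$. Choose a coset $K$ of $C$ on which the average of $\|f^{>J}\|^2$ is at most $\eta^2$, and put $s=\bigcup_{x\in K}s(y_x)$. The function $\|R_sf^{\leq J}\|^2$ is a combination of characters $\chi_A$ with $\#A\leq2J$. By property 1 of Lemma \ref{code}, its averages over $K$ and over $Q_n$ are equal. Using normalized $L^2$-norms and \eqref{near}, we get
\[\|R_sf\|_{L^2(Q_n)}\leq\|R_sf^{\leq J}\|_{L^2(K)}+2\eta\leq\|R_sf\|_{L^2(K)}+4\eta\leq\alpha/2.\]
However, at least half of the points $x'\in Q_n$ satisfy $h(x',K)\geq1/4$. For these, \eqref{free} gives $\dist(y_{x'},s)\geq1/2$, so $\|R_sf(x')\|\geq\alpha$ by \eqref{far}. Thus $\|R_sf\|_{L^2(Q_n)}\geq\alpha/\sqrt2$, a contradiction.
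\end{proof}

\end{document}
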